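\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\vp}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Signs of cubic exponential sums]{Signs of cubic exponential sums to moduli with large prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Louvel proved that the exponential sums attached to $x^3-3x$ over the Eisenstein integers take each sign on $\gg X/\log X$ moduli of norm about $X$ whose prime factors have norm at least $X^{1/60}$. We replace $60$ by $7$, using moduli with at most four prime factors. At the cost of a power of $\log X$ in the count, we replace it by $3$: both signs occur on products of three primes of the same size. For the positive sign, two primes of the same size suffice.
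\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $R=\Z[\omega]$ be the ring of Eisenstein integers, let $\N$ be the norm, and put $e(z)=\exp(4\pi i\,\Re z)$. For $a,c\in R$ with $c\ne0$, consider the real number
\[
S(a,c)=\sum_{x\bmod c}e\Big(\frac{a(x^3-3x)}{c}\Big).
\]
As $\vp$ runs over the primes of $R$, the quotients $S(1,\vp)/\sqrt{\N\vp}$ are expected to follow the Sato--Tate law, but neither sign is known to occur infinitely often. One therefore replaces the primes by integers without small prime factors. Louvel \cite[Theorem 1.1]{Lou} proved that, for some $u<60$ and for both signs,
\begin{equation}\label{eq:louvel}
\#\{X\le \N c<2X:\ \vp\mid c\Rightarrow \N\vp\ge X^{1/u},\ \pm S(1,c)>0\}\gg\frac{X}{\log X}.
\end{equation}
We know of no later improvement of this exponent. Mao \cite{Mao} has recently obtained the analogue over $\Z$, with an unspecified $u$.

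The model for \eqref{eq:louvel} is the theorem of Fouvry and Michel \cite{FM} on Kloosterman sums, where $u=23.9$. Sivak-Fischler \cite{Siv} lowered this to $22.29$. Later work on Kloosterman sums has concentrated on the number of prime factors rather than on their size. It is now known that each sign is taken on $\gg X/\log X$ moduli with at most three prime factors \cite{HLZ,Liu,MX}. Li and Zhong \cite{LZ} obtain each sign on $X^{1-o(1)}$ products of exactly three primes, one of which is of size $X^{o(1)}$.

Our first result gives \eqref{eq:louvel} with $u=7$.

\begin{thm}\label{thm:seven}
Let $X$ be large. For each choice of sign, there are $\gg X/\log X$ square-free $c\equiv1\pmod 3$ with $X\le\N c<2X$ which have at most four prime factors, all of norm at least $X^{1/7}$, and which satisfy
\[
\pm S(1,c)\ge 10^{-3}\sqrt{\N c}.
\]
\end{thm}

Our second result reaches $u=3$, and $u=2$ for the positive sign, with a slightly smaller count.

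\begin{thm}\label{thm:three}
Let $A_k^{\pm}(X,u)$ be the number of $c\equiv 1\pmod 3$ with $X\le \N c<2X$ and $\pm S(1,c)>0$ which are products of exactly $k$ distinct primes, all of norm at least $X^{1/u}$. For large $X$,
\begin{align*}
(i)\quad& A_3^{\pm}(X,3)\gg X/\log^4X,\\
(ii)\quad& A_3^{\pm}(X,u)\gg_u X/\log^3X\quad\text{for every fixed }u>3,\\
(iii)\quad& A_2^{+}(X,2)\gg X/\log^3X.
\end{align*}
\end{thm}

In $(i)$ and $(iii)$ the exponent $u$ is the smallest possible for the given number of prime factors. In both cases the count is within a factor $\log X$ of the total number of moduli of that shape.

\subsection{Outline of the proofs}

Write $T(c)=S(1,c)/\sqrt{\N c}$.

The proof of Theorem \ref{thm:three} uses no automorphic forms. Since $R$ has no prime of norm $2$, the equation $\vp_0+\vp_1+\vp_2=0$ has many solutions in large primes. For such a solution and a fourth prime $q$, every local factor of
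\[
T(q\vp_1\vp_2)\,T(q\vp_2\vp_0)\,T(q\vp_0\vp_1)
\]
at one of the $\vp_j$ occurs twice. The sign of this product is thus decided by three sums to the single modulus $q$. We show that these are independently distributed, even when $q$ is as large as the $\vp_j$. The idea of making local factors coincide through linear relations between primes is used for Kloosterman sums by Li and Zhong \cite{LZ}; see also \cite{LZ2}.

For Theorem \ref{thm:seven} we compare a signed sum with a sum of absolute values, as in \cite{FM,Lou}. Fix a non-zero smooth function $g\ge0$ with compact support in $(1,2)$, and put
\[
g_c=g\Big(\frac{\N c}{X}\Big),\qquad \XX=\frac{X}{\log X}\int g,\qquad z=X^{1/7}.
\]
Let $\GG$ be the set of square-free $c\equiv 1\pmod 3$ with at most four prime factors, all of norm at least $z$. We shall prove that, for large $X$,
\begin{align}
\Big|\sum_{c\in\GG}T(c)g_c\Big|&\le 0.369\,\XX,\label{eq:upper}\\
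\sum_{c\in\GG}|T(c)|g_c&\ge 0.379\,\XX.\label{eq:lower}
\end{align}
To obtain \eqref{eq:upper} we apply the linear sieve directly to the signed sequence $T(c)$. This is possible because the mean of $|T(c)|$ over moduli with $k\ge4$ large prime factors of prescribed generic sizes is at most $64/(15\pi)+o(1)$, whatever $k$ is (Proposition \ref{prop:box}). Weil's bound gives only $2^k$. In \eqref{eq:lower}, most of the contribution comes from moduli with a prime factor of norm between $X^{1/2}$ and $X^{2/3}$. The use of the vertical Sato--Tate law on both sides of such a comparison goes back to Matom\"aki \cite{Mat}.

The two bounds give $\sum_{c\in\GG}\max(\pm T(c),0)g_c\ge0.005\,\XX$. By \eqref{eq:buch} and \eqref{eq:Bvalues} below, $\sum_{c\in\GG}g_c\le4\XX$. So the terms with $\pm T(c)\ge10^{-3}$ contribute at least $0.001\,\XX$. Since $|T(c)|\le16$ on $\GG$, Theorem \ref{thm:seven} follows.

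\begin{rem}
(1) We do not reach prime moduli, and we do not obtain the negative sign for any $u<3$, which would mean at most two prime factors. Without the prime $q$ the product above is a square, and it forces only a positive value.

(2) Signs can sometimes be read off in thin families. For instance $S(1,p)$ is a square when $p$ is a split rational prime. But there are only $O(X^{1/2})$ rational moduli of norm less than $2X$.
\end{rem}

Section \ref{sec:sums} collects the properties of the sums that we need, and Section \ref{sec:tri} proves Theorem \ref{thm:three}. Section \ref{sec:box} estimates the mean of $|T(c)|$ when the sizes of the prime factors of $c$ are prescribed. The bounds \eqref{eq:upper} and \eqref{eq:lower} are proved in Sections \ref{sec:sieve} and \ref{sec:vert}.

\begin{notations}
An element of $R$ is \emph{primary} if it is $1$ modulo $3$. Each ideal prime to $3$ has exactly one primary generator, and from now on all moduli, divisors and primes are primary. We order the primes by increasing norm, breaking ties arbitrarily, and write $\prec$ for this order. An element is \emph{$v$-rough} if it has no prime factor of norm less than $v$. The functions $\mu$, $\tau$ and $\nu$ are the M\"obius function, the number of divisors and the number of distinct prime factors. The symbol $\E$ denotes an average.

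The Sato--Tate measure is $d\mu_{ST}=\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$. Its orthonormal polynomials are given by $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. With $\kappa_r=\int|t|^r\,d\mu_{ST}$, one has
\[
\kappa_1=\frac{8}{3\pi},\qquad\kappa_2=1,\qquad\kappa_3=\frac{64}{15\pi},\qquad\int\log|t|\,d\mu_{ST}=-\frac12 .
\]
\end{notations}

\section{Cubic sums and their correlations}\label{sec:sums}

For $m$ prime to $c$, with inverse $\bar m$ modulo $c$, put
\[
t_c(m)=S(\bar m,c)/\sqrt{\N c}.
\]
Thus $T(c)=t_c(1)$. The substitution $x\mapsto-x$ and the Chinese remainder theorem give
\begin{equation}\label{eq:mult}
t_c(-m)=t_c(m),\qquad t_{c_1c_2}(m)=t_{c_1}(mc_2)\,t_{c_2}(mc_1)\quad\text{if }(c_1,c_2)=1.
\end{equation}
In particular $T(c)=\prod_{\vp\mid c}t_\vp(c/\vp)$ when $c$ is square-free. Weil's bound is $|t_\vp(m)|\le2$. Stationary phase at the critical points $\pm1$ gives the same bound for the powers of an odd prime, and $O(1)$ for the powers of $-2$. Hence $T(c)\ll\tau(c)$ for all primary $c$. We read $U_n(t_\vp(m))$ as $0$ when $\vp\mid m$.

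\begin{lem}\label{lem:nonzero}
If $\vp$ has degree one and $\vp\nmid m$, then $t_\vp(m)\ne0$.
\end{lem}

\begin{proof}
Here $p=\N\vp$ is a prime number different from $3$. A sum of $p$ roots of unity of order dividing $p$ vanishes only if each of them occurs once. This would make $x^3-3x$ a permutation of $\F_p$, whereas it takes the same value at $1$ and at $-2$.
\end{proof}

The next estimate is a sum of products in the sense of \cite{FKM}.

\begin{prop}\label{prop:corr}
Let $\F=R/\vp$. Let $y_1,\dots,y_r\in\F^\times$ satisfy $y_i\neq\pm y_j$ for $i\ne j$, and let $n_1,\dots,n_r\ge0$ be integers, not all zero. For every multiplicative character $\chi$ and every additive character $\psi$ of $\F$,
\[
\sum_{x\in\F^\times}\chi(x)\psi(x)\prod_{i=1}^rU_{n_i}(t_\vp(y_ix))\ll\sqrt{\N\vp},
\]
with a constant depending only on $r$ and the $n_i$.
\end{prop}

\begin{proof}
We may assume that the characteristic is large. By Katz \cite[\S7.10]{Katz}, the function $a\mapsto -S(a,\vp)/\sqrt{\N\vp}$ is the trace function of a lisse sheaf $\mathcal A$ on $\mathbb G_m$, of rank two, pure of weight zero and of bounded conductor. Its geometric and arithmetic monodromy groups are both $\mathrm{SL}_2$. The critical values of $x^3-3x$ are $\pm2$, so the wild inertia group at infinity acts through the two Artin--Schreier characters attached to $a\mapsto e(\pm2a/\vp)$.

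Let $\mathcal A_i$ be the pull-back of $\mathcal A$ by $a\mapsto a/y_i$; it is self-dual. Suppose that $\mathcal A_i$ is geometrically a rank one twist of $\mathcal A_j$. Comparing the quotients of the two wild characters gives $4/y_i=\pm4/y_j$, so $i=j$. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Katz}, the geometric monodromy group of $\bigoplus\mathcal A_i$ is therefore $\mathrm{SL}_2^r$.

It follows that $\bigotimes\mathrm{Sym}^{n_i}\mathcal A_i$ is geometrically irreducible of rank at least two. It remains so after pull-back by $x\mapsto1/x$ and twisting by the rank one sheaf attached to $\chi\psi$. The resulting sheaf has no $H^2_c$ and has bounded conductor, and the bound follows from Deligne's theorem \cite{Del}.
\end{proof}

The case $r=1$, $\chi=\psi=1$ is Katz's vertical law: the numbers $t_\vp(x)$, $x\in\F^\times$, become equidistributed for $\mu_{ST}$ as $\N\vp\to\infty$.

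\section{Triangles of primes}\label{sec:tri}

In this section we prove Theorem \ref{thm:three}. Indices are taken modulo $3$. Let $\TT(Y)$ be the set of triples $(\vp_0,\vp_1,\vp_2)$ of primes of degree one such that
\[
\vp_0+\vp_1+\vp_2=0,\qquad |\vp_j-\omega^j\sqrt Y|\le\sqrt Y/100 .
\]
We call these triples \emph{triangles}. The three primes of a triangle are distinct, and their norms lie in $[0.98\,Y,1.03\,Y]$.

\begin{lem}\label{lem:count}
For large $Y$ one has $|\TT(Y)|\gg Y^2/\log^3Y$.
\end{lem}

\begin{proof}
This is a three primes theorem in $R$, of the kind first proved by Mitsui \cite{Mit}. We quote the following case of Kai's theorem \cite{Kai}. Let $\psi_j\in R[x,y]$ be finitely many polynomials of degree one whose linear parts are pairwise independent, and suppose that no prime ideal contains all the values of their product. Then there is $C>0$ such that, for convex sets $\Omega$ in the ball of radius $N$ of $\C^2$,
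\[
\sum_{(x,y)\in\Omega\cap R^2}\ \prod_j\Lambda(\psi_j(x,y))=C\operatorname{vol}(\Omega)+o(N^4),
\]
where $\Lambda$ is the von Mangoldt function of $R$.

Take $\psi_0=1+3x$, $\psi_1=1+3y$ and $\psi_2=-2-3x-3y$. Their values are primary, so the local condition holds above $3$. It holds at the other primes because their residue fields have more than two elements. Since $1+\omega+\omega^2=0$, the inequalities defining $\TT(Y)$ describe a convex set of volume $\asymp Y^2$ in a ball of radius $O(\sqrt Y)$. Inert primes and higher prime powers contribute $O(Y^{3/2+\eps})$.
\end{proof}

Let $q$ be a prime with $\N q<0.98\,Y$. In a triangle $\vp_{j+1}\equiv-\vp_{j+2}\pmod{\vp_j}$, so $t_{\vp_j}(q\vp_{j+1})=t_{\vp_j}(q\vp_{j+2})$. By \eqref{eq:mult},
\begin{equation}\label{eq:triangle}
\prod_{j}T(q\vp_{j+1}\vp_{j+2})=\Phi_q\cdot\prod_jt_{\vp_j}(q\vp_{j+1})^2,
\qquad \Phi_q=\prod_jt_q(\vp_{j+1}\vp_{j+2}).
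\end{equation}
The product of squares is positive by Lemma \ref{lem:nonzero}. The same identity holds for $q=1$, with $\Phi_1=1$. We now determine the distribution of $\Phi_q$.

\begin{lem}\label{lem:cs}
Let $\F=R/q$ and $Q=\N q$, and let $H$ be the plane $x_0+x_1+x_2=0$ in $\F^3$. For fixed integers $n_0,n_1,n_2\ge0$, not all zero, put
\[
\Psi(x)=\prod_jU_{n_j}(t_q(x_{j+1}x_{j+2})).
\]
Then, uniformly for functions $\beta_j:\F\to[-1,1]$,
\[
\E_{x\in H}\ \beta_0(x_0)\beta_1(x_1)\beta_2(x_2)\Psi(x)\ll Q^{-1/16}.
\]
\end{lem}

\begin{proof}
We may assume that $Q$ is odd. Put $v_0=(0,1,-1)$, $v_1=(-1,0,1)$ and $v_2=(1,-1,0)$. If $\beta:H\to[-1,1]$ is invariant under translation by $\F v_j$ and $G$ is a real function on $H$, then the Cauchy--Schwarz inequality gives
\[
|\E_x\,\beta(x)G(x)|^2\le\E_x\,|\E_{h\in\F}\,G(x+hv_j)|^2=\E_{x,h}\,G(x)G(x+hv_j).
\]
We apply this for $j=0,1,2$ in turn. The $j$-th step removes all the translates of $\beta_j$. The eighth power of our average is thus at most
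\begin{equation}\label{eq:cube}
\E_{x\in H,\,h\in\F^3}\prod_{\epsilon\in\{0,1\}^3}\ \prod_jU_{n_j}\big(t_q(L_{j+1,\epsilon}L_{j+2,\epsilon})\big),
\end{equation}
where $L_{j,\epsilon}=x_j-\epsilon_{j+1}h_{j+1}+\epsilon_{j+2}h_{j+2}$ is the $j$-th coordinate of $x+\sum_i\epsilon_ih_iv_i$.

As linear forms on $H\times\F^3$, $L_{j,\epsilon}$ and $L_{j',\epsilon'}$ are proportional only if $j=j'$ and $\epsilon_i=\epsilon'_i$ for both indices $i\ne j$. By unique factorization, the $24$ quadratic forms $L_{j+1,\epsilon}L_{j+2,\epsilon}$ are pairwise non-proportional. Their values are therefore non-zero and distinct up to sign, except at a proportion $O(1/Q)$ of the points $(x,h)$.

In \eqref{eq:cube} we replace $(x,h)$ by $(\lambda x,\lambda h)$ and average over $\lambda\in\F^\times$. This multiplies all $24$ values by $\lambda^2$. We detect the squares with the quadratic character and apply Proposition \ref{prop:corr}. At each non-exceptional point the average over $\lambda$ is $O(Q^{-1/2})$, so \eqref{eq:cube} is $O(Q^{-1/2})$.
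\end{proof}

\begin{prop}\label{prop:tri}
Fix $\delta>0$. If $Y$ is large and $Y^\delta\le\N q<0.98\,Y$, then each of the inequalities $\Phi_q>0$ and $\Phi_q<0$ holds for at least $|\TT(Y)|/200$ triangles.
\end{prop}

\begin{proof}
Tile $\C$ by squares of side $|q|/10$. The elements of $R$ in one square are distinct modulo $q$. There are $O(Y^2/Q^2)$ triples of squares whose product contains a triangle. On such a product we have $|a_0+a_1+a_2|<|q|$, so the congruence $a_0+a_1+a_2\equiv0\pmod q$ is equivalent to the equation $a_0+a_1+a_2=0$.

For each such triple we apply Lemma \ref{lem:cs}. We take for $\beta_j$ the indicator of the residues of those primes of degree one in the $j$-th square which satisfy $|\vp-\omega^j\sqrt Y|\le\sqrt Y/100$. With Lemma \ref{lem:count}, this gives
\[
\sum_{\TT(Y)}\Psi(\vp_0,\vp_1,\vp_2)\ll Y^2Q^{-1/16}=o(|\TT(Y)|).
\]
Since $t=U_1(t)$ and $t^2=1+U_2(t)$, the averages over $\TT(Y)$ satisfy $\E\,\Phi_q=o(1)$ and $\E\,\Phi_q^2=1+o(1)$. As $|\Phi_q|\le8$, we get $\E\max(\pm\Phi_q,0)\ge1/16-o(1)$. So each sign occurs with frequency at least $1/128-o(1)$.
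\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Fix $u\ge3$. For each prime $q$ with $X^{1/u}\le\N q\le1.1\,X^{1/3}$, put $Y=(3X/(2\N q))^{1/2}$. Then $0.98\,Y>1.1\,X^{1/3}$. For every triangle in $\TT(Y)$, the three moduli $q\vp_{j+1}\vp_{j+2}$ are thus square-free and $X^{1/u}$-rough, with norm in $[X,2X)$.

If a product of three real numbers is non-zero, then one of them has the sign of the product. By \eqref{eq:triangle}, Proposition \ref{prop:tri} and Lemma \ref{lem:count}, a modulus of either prescribed sign therefore arises from $\gg Y^2/\log^3Y$ triangles. Two primes of a triangle determine the third, so a given modulus arises from $O(1)$ choices of $q$ and of the triangle. Hence
\[
A_3^\pm(X,u)\gg\frac{X}{\log^3X}\sum_{X^{1/u}\le\N q\le1.1X^{1/3}}\frac1{\N q}.
\]
The last sum is $\gg1/\log X$ if $u=3$, and $\gg_u1$ if $u>3$. This proves $(i)$ and $(ii)$.

For $(iii)$, take $q=1$ and $Y=(3X/2)^{1/2}$. The product \eqref{eq:triangle} is then positive for every triangle, and we count in the same way.
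\end{proof}

\section{Moduli with prime factors of prescribed sizes}\label{sec:box}

Fix $0<\eta<1/7$ and put $y=X^\eta$. In this section all error terms may depend on $\eta$.

We first recall two standard consequences of the prime ideal theorem. To $c=\vp_1\cdots\vp_k$ with $\vp_1\succ\dots\succ\vp_k$, attach the point with coordinates $\alpha_i=\log\N\vp_i/\log\N c$. For a polytope $\mathcal P$ contained in $\{\alpha_1\ge\dots\ge\alpha_k>0,\ \sum\alpha_i=1\}$ and bounded away from $\alpha_k=0$,
\begin{equation}\label{eq:mass}
\sum_{\alpha(c)\in\mathcal P}g_c=\Big(\int_{\mathcal P}\frac{d\alpha_1\cdots d\alpha_{k-1}}{\alpha_1\cdots\alpha_k}+o(1)\Big)\XX .
\end{equation}
If $M\to\infty$ and $s=\log M/\log v$ stays in a compact subset of $(1,\infty)$, then
\begin{equation}\label{eq:buch}
\sum_{m\ v\text{-rough}}g\Big(\frac{\N m}{M}\Big)=(B(s)+o(1))\frac{M}{\log v}\int g,
\end{equation}
where $B$ is Buchstab's function. For $2\le s\le4$,
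\begin{equation}\label{eq:Bformula}
sB(s)=1+\log(s-1)+J(s),\qquad J(s)=\int_2^{\max(2,s-1)}\frac{\log(t-1)}{t}\,dt .
\end{equation}
The three terms account for the $m$ with one, two and three prime factors. We shall use the value $J(7/2)=0.04661\ldots$ and the known bounds (see \cite{CG})
\begin{equation}\label{eq:Bvalues}
0.5607\le B(s)\le0.5644\quad(s\ge3),\qquad B(7)\ge0.5612 .
\end{equation}

Put $\Delta=1+1/\log X$ and $Z=\exp(\sqrt{\log X})$. Let $P_1>\dots>P_k\ge y/2$ be powers of $\Delta$ with product in $[X/2,2X]$. The associated \emph{box} is
\[
\BB=\{\vp_1\cdots\vp_k:\ P_i\le\N\vp_i<\Delta P_i\}.
\]
For $I\subset\{1,\dots,k\}$, put $P_I=\prod_{i\in I}P_i$. The box is \emph{generic} if no $P_I$ lies in $[X^{1/2}/Z,X^{1/2}Z]$. We then call $I$ \emph{light} if $P_I<X^{1/2}$, and \emph{heavy} otherwise. Two disjoint sets cannot both be heavy.

If a $y$-rough $c$ with $g_c\ne0$ lies in no generic box, then either it is not square-free, or $\alpha(c)$ is within $o(1)$ of one of finitely many proper hyperplane sections of the simplex. By \eqref{eq:mass} there are $o(\XX)$ such $c$. For the same reason we may discard the boxes which are cut by any of finitely many further hyperplanes. On a box, $g_c$ varies by $O(1/\log X)$. Estimates for averages over generic boxes can therefore be summed with a total error $o(\XX)$.

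Choose $c$ uniformly in a generic box, and put $\xi_i=t_{\vp_i}(c/\vp_i)$. Then $T(c)=\xi_1\cdots\xi_k$.

\begin{lem}\label{lem:indep}
If $I$ is light, then the law of $(\xi_i)_{i\in I}$ tends to $\mu_{ST}^{\otimes I}$ as $X\to\infty$, uniformly in the generic box.
\end{lem}

\begin{proof}
For a set $K$ of indices, let $\BB_K$ be the set of the partial products $\prod_{i\in K}\vp_i$. The prime ideal theorem gives $|\BB_K|\gg P_K(\log X)^{-2|K|}$. Let $I'$ be the complement of $I$. Write $c=mn$ with $m\in\BB_I$ and $n\in\BB_{I'}$, and put $W(\theta)=\E_{n}\,e(n\theta)$.

By the Cauchy--Schwarz inequality and Parseval's identity, the square of the total variation distance between the law of $n\bmod m$ and the uniform law is at most
\[
V(m)=\sum_{0\ne b\bmod m}|W(b/m)|^2.
\]
In lowest terms, $b/m$ has a denominator in $\BB_K$ for some non-empty $K\subset I$. The reduced fractions with such denominators are $\gg1/P_K$ apart modulo the dual lattice $(\sqrt{-3})^{-1}R$, because the denominators are prime to $3$. The two-dimensional large sieve \cite{Hux} therefore gives
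\[
\E_m V(m)\ll\sum_{\emptyset\ne K\subset I}\frac{P_{I'}+P_K^2}{|\BB_K|\,|\BB_{I'}|}\ll(\log X)^{2k}\Big(\frac1y+\frac1{Z^2}\Big)=o(1).
\]
When $n$ is uniform modulo $m$, the residues $mn/\vp_i\bmod\vp_i$, $i\in I$, are independent and uniform. The vertical law completes the proof.
\end{proof}

The lemma does not give the joint law of all the $\xi_i$. However, there are enough light sets to control their product.

\begin{prop}\label{prop:box}
Consider a generic box with $k$ prime factors.

$(i)$ If $k\ge4$, then $\E|T(c)|\le\kappa_3+o(1)$.

$(ii)$ If $k=3$ and $P_1<X^{1/2}$, then $\E|T(c)|\ge e^{-3/2}-o(1)$.
\end{prop}

\begin{proof}
$(i)$ If $\{1\}$ is heavy, then its complement is light. Weil's bound and Lemma \ref{lem:indep} give $\E|T(c)|\le2\kappa_1^{k-1}+o(1)$, and $2\kappa_1^3<\kappa_3$.

Suppose now that all singletons are light. We claim that for each $i\in\{1,2,3\}$, the indices other than $i$ can be divided into two light sets $I$ and $I'$. Start with the two singletons in $\{1,2,3\}\setminus\{i\}$, and insert the indices $l\ge4$ one at a time. If $I\cup\{l\}$ and $I'\cup\{l\}$ were both heavy, then $I\cup\{l\}$ and $I'\cup\{i\}$ would be disjoint heavy sets, because $P_i>P_l$. So $l$ can always be inserted, and the claim follows.

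We obtain six light sets $I_1,\dots,I_6$. The index $i$ belongs to $r_i$ of them, where $r_i=2$ for $i\le3$ and $r_i=3$ for $i\ge4$. By H\"older's inequality and Lemma \ref{lem:indep},
\begin{align*}
\E|T(c)|=\E\prod_{j=1}^6\prod_{i\in I_j}|\xi_i|^{1/r_i}
&\le\prod_{j=1}^6\Big(\E\prod_{i\in I_j}|\xi_i|^{6/r_i}\Big)^{1/6}\\
&=\kappa_3\,\kappa_2^{(k-3)/2}+o(1)=\kappa_3+o(1).
\end{align*}

$(ii)$ Each $\xi_i$ has the limit law $\mu_{ST}$. For fixed $\eps>0$, Jensen's inequality gives
\[
\E\prod_i(|\xi_i|+\eps)\ge\exp\Big(\sum_i\E\log(|\xi_i|+\eps)\Big)\ge e^{-3/2}-o(1).
\]
The left side is $\E|T(c)|+O(\eps)$, and we let $\eps$ tend to $0$.
\end{proof}

\section{A sieve method}\label{sec:sieve}

In this section we prove \eqref{eq:upper}. We take $\eta$ small, $y=X^\eta$ and $D=X^{1/2-3\sqrt\eta}$. The implied constants are now independent of $\eta$, and $X$ is large in terms of $\eta$.

The only automorphic input is Louvel's estimate \cite[Theorem 1.3 and \S5]{Lou}: for $\N d\le X^{1/2}$,
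\begin{equation}\label{eq:typeI}
\sum_{c\equiv0\bmod d}T(c)g_c\ll_g X^{1/2}+X^{5/6}\log^2X\,\frac{\tau(d)}{(\N d)^{2/3}} .
\end{equation}
We use the exponent $2/3$ obtained in the proof there, which gives a weaker bound than the one displayed in the theorem. We begin by removing the very small primes with a sieve of Brun's type.

\begin{lem}\label{lem:small}
Let $|\lambda_d|\le1$ be supported on square-free $y$-rough $d$ with $\N d\le D$, and put
\[
w(c)=\one_{c\ y\text{-rough}}\sum_{d\mid c}\lambda_d .
\]
Then $\sum_cw(c)T(c)g_c\ll\eta\XX$.
\end{lem}

\begin{proof}
Put $r_0=\lceil\eta^{-1/2}\rceil$ and $\vartheta=0.95$. Define $y_r=y$ for $r\le r_0$, and $\log y_r=\vartheta^{r-r_0}\log y$ for $r>r_0$. Let $\mathcal F$ be the set of products $f=\vp_1\cdots\vp_r$, $r\ge0$, with $\vp_1\succ\dots\succ\vp_r$ and $\N\vp_j<y_j$ for all $j$. They satisfy $\N f\le y^{r_0+19}\le X^{2\sqrt\eta}$. Put $\sigma(c)=\sum_{f\mid c,\,f\in\mathcal F}\mu(f)$. The products $df$ are distinct and have norm at most $X^{1/2-\sqrt\eta}$. So \eqref{eq:typeI} gives
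\[
\sum_cT(c)g_c\,\sigma(c)\sum_{d\mid c}\lambda_d\ll X^{1-\sqrt\eta/4}.
\]

If $c$ is $y$-rough, then $\sigma(c)=1$. Otherwise, let $\vp$ be its least prime factor, and pair each square-free divisor $f$ prime to $\vp$ with $f\vp$. The only terms of $\sigma(c)$ which do not cancel have $f\in\mathcal F$ and $f\vp\notin\mathcal F$. If such an $f$ has $r-1$ prime factors, then $\N\vp\ge y_r$. This means that $r>r_0$ and that $c$ is $y_r$-rough. Since $\binom{\nu}{r-1}\le2^{1-r}3^\nu$, we obtain
\[
|\sigma(c)-\one_{c\ y\text{-rough}}|\le3^{\nu(c)}\sum_{r>r_0}2^{1-r}\,\one_{c\ y_r\text{-rough}} .
\]
We also have $T(c)\sum_{d\mid c}\lambda_d\ll\tau(c)^2$. The standard upper bound for sums of non-negative multiplicative functions \cite{Shiu} gives, for $1<v\le X$,
\[
\sum_{\substack{\N c\le2X\\ c\ v\text{-rough}}}\tau(c)^23^{\nu(c)}\ll\frac X{\log X}\Big(\frac{\log X}{\log v}\Big)^{12}.
\]
As $\vartheta^{-12}<2$, the error made in replacing $\sigma(c)$ by $\one_{c\ y\text{-rough}}$ is
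\[
\ll\XX\,\eta^{-12}\sum_{r>r_0}2^{-r}\vartheta^{-12(r-r_0)}\ll\eta^{-12}2^{-r_0}\XX\ll\eta\XX.\qedhere
\]
\end{proof}

We take for $\lambda_d$ the upper bound weights of the linear sieve, of level $D$, for the primes with $y\le\N\vp<z$. Thus $\lambda_d=\mu(d)$ if $d=\vp_1\cdots\vp_r$ is a product of such primes with $\vp_1\succ\dots\succ\vp_r$ and
\[
\N(\vp_1\cdots\vp_{j-1}\vp_j^3)<D\quad\text{for all odd }j\le r,
\]
and $\lambda_d=0$ otherwise. These weights are supported on $\N d<D$. One has $w(c)\ge0$ for all $c$, and $w(c)=1$ if $c$ is $z$-rough. Moreover, with $s=\log D/\log z=7/2-21\sqrt\eta$,
\[
\sum_d\frac{\lambda_d}{\N d}\le(F(s)+o(1))\prod_{y\le\N\vp<z}\Big(1-\frac1{\N\vp}\Big),\qquad F(s)=\frac{2e^\gamma}{s}(1+J(s)).
\]
See \cite[Chapters 11 and 12]{FI}. The proofs use only the ordering of the primes and Mertens' formula, so they apply in $R$.

The last product is $7\eta+o(1)$. By \eqref{eq:buch} and the rapid convergence of $B$ to $e^{-\gamma}$, the sum of $g_c$ over the $y$-rough multiples of $d$ is $(e^{-\gamma}+O(\eta^3))\XX/(\eta\,\N d)$. Also $\sum_d|\lambda_d|/\N d\ll1/\eta$. Hence
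\begin{equation}\label{eq:wmass}
\sum_cw(c)g_c\le\big(4+4J(7/2)+O(\sqrt\eta)\big)\XX\le\big(4.1865+O(\sqrt\eta)\big)\XX .
\end{equation}

The $z$-rough moduli have total weight $(7B(7)+o(1))\XX$. For those with five or six prime factors, we bound the integral in \eqref{eq:mass} by the volume times the maximum of the integrand. This gives
\[
\frac{(2/7)^4}{4!\,5!}\cdot\frac{7^5}{3}+\frac{(1/7)^5}{5!\,6!}\cdot\frac{7^6}{2}<0.0131 .
\]
Those with more prime factors, or with a square factor, have weight $o(\XX)$. By \eqref{eq:Bvalues} and \eqref{eq:wmass}, and since $4.1865-7\cdot0.5612+0.0131=0.2712$,
\begin{equation}\label{eq:excess}
\sum_{c\notin\GG}w(c)g_c\le\big(0.2712+O(\sqrt\eta)\big)\XX .
\end{equation}

Since $z^3<D$, we have $\lambda_d=\mu(d)$ for every product $d$ of at most two sieving primes. So $w(c)=0$ if $c$ has exactly one or two prime factors of norm less than $z$. As $z^3<X$, every square-free $c\notin\GG$ with $w(c)g_c\ne0$ therefore has at least four prime factors.

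The functions $w$ and $\one_\GG$ are constant on each generic box, apart from the boxes cut by finitely many hyperplanes. Both $w(c)$ and $T(c)$ are bounded in terms of $\eta$ on the $y$-rough moduli under consideration. So Proposition \ref{prop:box}$(i)$ gives
\[
\sum_{c\notin\GG}w(c)|T(c)|g_c\le\kappa_3\sum_{c\notin\GG}w(c)g_c+o(\XX).
\]
Together with Lemma \ref{lem:small} and \eqref{eq:excess}, this yields
\begin{align*}
\Big|\sum_{c\in\GG}T(c)g_c\Big|&\le\Big|\sum_cw(c)T(c)g_c\Big|+\sum_{c\notin\GG}w(c)|T(c)|g_c\\
&\le\big(0.2712\,\kappa_3+O(\sqrt\eta)\big)\XX .
\end{align*}
Finally $\kappa_3<1.3582$, so $0.2712\,\kappa_3<0.3684$. Choosing $\eta$ small enough proves \eqref{eq:upper}.

\section{Vertical Sato--Tate law over rough integers}\label{sec:vert}

In this section we prove \eqref{eq:lower}. Lemma \ref{lem:indep} says nothing about a prime factor of norm greater than $X^{1/2}$. For such a prime we use the next proposition. Estimates of this kind for Kloosterman sums are due to Michel \cite{Mic}, and the decomposition in the proof is the usual one of Vinogradov.

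\begin{prop}\label{prop:rough}
Fix $n\ge1$ and $\eps>0$. Let $\vp$ be a prime of norm $P$, and suppose that $M\le P$ and $2\le v\le MP^{-1/2-\eps}$. Then
\[
\sum_{m\ v\text{-rough}}U_n(t_\vp(m))\,g\Big(\frac{\N m}{M}\Big)\ll MP^{-\eps/5}.
\]
\end{prop}

\begin{proof}
Put $K(m)=U_n(t_\vp(m))$. Let $K^*(l)$ be either $K(dl)$ or $K(dl)K(d'l)$, where $d,d'$ are prime to $\vp$ and $d\not\equiv\pm d'\pmod\vp$. By Proposition \ref{prop:corr}, the sum of $K^*$ against any additive character modulo $\vp$ is $O(\sqrt P)$. Let $G$ be smooth, with support in a fixed compact subset of $(0,\infty)$ and with bounded derivatives. For $Y\le P$, Poisson summation modulo $3\vp$ gives
\begin{equation}\label{eq:PV}
\sum_{l\text{ primary}}K^*(l)\,G\Big(\frac{\N l}{Y}\Big)\ll\frac Y{\sqrt P}\sum_{h\in R}\Big(1+\frac{Y\N h}{P}\Big)^{-2}\ll\sqrt P .
\end{equation}

The sum in the proposition equals
\[
\sum_d\mu(d)\sum_lK(dl)\,g\Big(\frac{\N(dl)}{M}\Big),
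\]
where $d$ runs over the products of distinct primes of norm less than $v$. Put $L=P^{\eps/2}$. By \eqref{eq:PV}, the terms with $\N d\le L$ contribute $\ll L\sqrt P\ll MP^{-\eps/2}$.

If $\N d>L$, list the prime factors of $d$ in decreasing order, and let $d_1$ be the shortest initial product of norm greater than $L$. Then $d=d_1d_2$ with $L<\N d_1\le Lv$. Number the primes in increasing order. The only condition linking $d_1$ and $d_2$ is $a>b$, where $a$ is the number of the least prime of $d_1$, and $b$ is that of the greatest prime of $d_2$ (with $b=0$ if $d_2=1$). Since $a,b\ll P$, Fourier inversion separates this condition at the cost of a factor $O(\log P)$. After a dyadic subdivision, it remains to bound sums
\[
\Sigma=\sum_{D_1<\N d_1\le2D_1}\ \sum_l\beta(d_1)\beta'(l)K(d_1l)\,g\Big(\frac{\N(d_1l)}{M}\Big),
\]
with $L\le D_1\le Lv$, $|\beta|\le1$ and $|\beta'(l)|\le\tau(l)$.

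We apply the Cauchy--Schwarz inequality in $l$. There are $O(D_1)$ pairs with $d_1\equiv\pm d_1'\pmod\vp$, and each contributes $O(M/D_1)$. For the other pairs we use \eqref{eq:PV}. Thus
\[
|\Sigma|^2\ll P^{o(1)}\frac{M}{D_1}\big(M+D_1^2\sqrt P\big)\ll M^2P^{-\eps/2+o(1)},
\]
which is enough.
\end{proof}

We now bound from below the contributions to \eqref{eq:lower} of two disjoint families of moduli.

\subsection*{Three prime factors of norm less than $X^{1/2}$}
In \eqref{eq:mass} we integrate first over the middle exponent, and call the smallest one $\alpha$. The weight of this family is $(I_3+o(1))\XX$, where
\[
I_3=\int_{1/7}^{1/4}\frac{-\log(1-2\alpha)}{\alpha(1-\alpha)}\,d\alpha+\int_{1/4}^{1/3}\frac{\log(1/\alpha-2)}{\alpha(1-\alpha)}\,d\alpha .
\]
The two integrals are $0.3408\ldots$ and $0.1472\ldots$, so $I_3>0.488$. By Proposition \ref{prop:box}$(ii)$, the family contributes at least
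\begin{equation}\label{eq:gain1}
0.488\,e^{-3/2}\XX>0.108\,\XX .
\end{equation}

\subsection*{One prime factor of norm between $X^{1/2}$ and $X^{2/3}$}
Here $c=\vp m$, where $\N\vp=X^{1-x}$ with $1/3<x<1/2$, and $m$ is $z$-rough. Then $m$ has at most three prime factors. So $c\in\GG$, apart from the negligible set where $m$ is not square-free. By \eqref{eq:buch}, the weight of these moduli has density $7B(7x)\XX/(1-x)$ with respect to $x$. Put
\[
\zeta(x)=\min\Big(\frac17,\frac{3x-1}2\Big),\qquad\rho(x)=\frac{7\zeta(x)B(7x)}{B(x/\zeta(x))}.
\]

Fix a small $\delta>0$ and a much smaller $\eps>0$; the implied constants may depend on $\delta$. Cut $[1/3+\delta,1/2-\delta]$ into intervals of length at most $\eps$. Fix one of them, and a point $x_0$ in it. Give the corresponding moduli the probability measure proportional to $g_c$. By \eqref{eq:mult},
\[
|T(c)|=AA',\qquad A=|t_\vp(m)|,\qquad A'=|t_m(\vp)|.
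\]

Consider $A$ first. For each $\vp$, apply Proposition \ref{prop:rough} with $M=X^x$ and $v=X^{\zeta(x)-\eps}$. It shows that $t_\vp(m)$ becomes equidistributed for $\mu_{ST}$, uniformly in $\vp$, when $m$ runs over the $v$-rough integers with weight $g_{\vp m}$. By \eqref{eq:buch}, the $z$-rough integers form a proportion $\rho(x_0)+O(\eps)$ of these. Under $\mu_{ST}$ the density of $|t|$ is at most $2/\pi$. Therefore, uniformly for $a\ge0$,
\[
\operatorname{Prob}(A\le a)\le\frac{a}{b}+o(1),\qquad\text{with}\quad b=\frac\pi2\rho(x_0)-O(\eps).
\]
After enlarging the probability space, we can write $A$ as its quantile function evaluated at a variable $V$ which is uniform on $[0,1]$. The last inequality then gives $A\ge bV-o(1)$.

Next consider $A'$. The prime factors of $m$ form a light set, so Lemma \ref{lem:indep} gives $\E A'^2=1+o(1)$. By \eqref{eq:Bformula} with $s=7x\le7/2$, the primes make up more than half of the $m$, and the products of three primes less than $3\%$. The same lemma thus gives, for large $X$,
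\[
\E A'\ge0.5\,\kappa_1+0.47\,\kappa_1^2+0.03\,\kappa_1^3-o(1)>0.781 .
\]
We bound the covariance of $V$ and $A'$ by the Cauchy--Schwarz inequality:
\[
\E\,VA'\ge\frac{0.781}{2}-\sqrt{\frac{1-0.781^2}{12}}-o(1)>0.2102 .
\]
Since $0.2102\cdot\pi/2>0.33$, we conclude that $\E|T(c)|\ge0.33\,\rho(x_0)-O(\eps)$.

We sum over the intervals, and let first $\eps$ and then $\delta$ tend to $0$. The family contributes at least $(0.33\,I_*-o(1))\XX$, where
\[
I_*=\int_{1/3}^{1/2}\frac{7B(7x)\rho(x)}{1-x}\,dx .
\]
For $x\ge3/7$ we have $\rho(x)=1$ and $B(7x)\ge0.5607$. For $x<3/7$ we have $x/\zeta(x)>3$, so $B(x/\zeta(x))\le0.5644$. In this range \eqref{eq:Bformula} also gives $B(7x)\ge B(7/3)>0.5518$. Therefore
\[
I_*\ge7\cdot0.5607\log\frac87+\frac{49}{2}\cdot\frac{0.5518^2}{0.5644}\Big(2\log\frac76-\frac27\Big)>0.524+0.298 .
\]
So this family contributes more than $0.271\,\XX$ for large $X$. Adding \eqref{eq:gain1} gives \eqref{eq:lower}, and completes the proof of Theorem \ref{thm:seven}.

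\end{document}
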